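\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Riffle shuffles with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Gilbert--Shannon--Reeds model successive cards fall independently,
and $\frac32\log_2 n$ shuffles mix $n$ cards. Real shufflers have memory:
experts alternate hands and beginners drop clumps. We prove that this never
helps to first order. For every nondegenerate finite-state rule that cuts
the deck in half on average, $(\frac32-o(1))\log_2 n$ shuffles are
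necessary, and clumping makes the constant strictly larger. The lower bound
also holds for the two-state Markov model with any bias. It depends on
repeating the same rule: making the second shuffle a perfect one lowers
$\frac32$ to at most $\frac54$.
\end{abstract}

\maketitle

\section{Introduction}

We ask how quickly a deck of $n$ cards can be mixed by riffling. A riffle
is recorded by a word $w=w_1\cdots w_n$ of zeros and ones. Cut off as many
cards as $w$ has zeros, put them in order into the positions of the zeros,
and put the other cards in order into the positions of the ones.
Independent fair letters give the Gilbert--Shannon--Reeds (GSR) model.
Independent biased letters give the shuffles studied by Assaf, Diaconis and
Soundararajan \cite{ADS}. Here the letters may be dependent.

A \emph{source} is a pair of nonnegative square matrices $M_0,M_1$ whose
sum is an irreducible stochastic matrix, with stationary row vector $\mu$.
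We require that each $M_i$ has no zero row and has a nonzero diagonal
entry. The word $w$ has probability
\begin{equation}
  \mu M_{w_1}M_{w_2}\cdots M_{w_n}\mathbf{1}.
\end{equation}
Thus the hands have finitely many hidden states, and either hand may drop
the next card. Every stationary binary Markov chain of finite order with
positive transition probabilities is a source. Put
\[
  \theta_i=P(w_1=i),\qquad h=-\theta_0\log\theta_0-\theta_1\log\theta_1,
  \qquad \rho(D)=\Cov(w_1,w_{1+D}).
\]
The source is \emph{balanced} if $\theta_0=\frac12$. Shuffle $t$ times with
independent words from a fixed source, and let $\sigma(x)$ be the final
position of card $x$. We measure mixing by
\begin{equation}
  \TV(t)=\frac12\sum_{\pi}\Big|P(\sigma=\pi)-\frac1{n!}\Big|.
\end{equation}

\begin{theorem}\label{thm:main}
For a balanced source, let $\beta=-\log_2P(w_1=w_2)$. For every $\eps>0$,
we have $\TV(t)\to1$ as $n\to\infty$ whenever
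\[
  t\le\Big(\max\Big\{\frac32,\ 1+\frac1{2\beta}\Big\}-\eps\Big)\log_2n .
\]
\end{theorem}

Bayer and Diaconis \cite{BD} showed that GSR shuffles have a cutoff at
$\frac32\log_2n$. So the least mixing constant among all balanced sources
is exactly $\frac32$. No degree of neatness improves on it, and a source
with $P(w_1=w_2)>\frac12$ is strictly slower. For biased cuts we prove the
following.

\begin{theorem}\label{thm:bias}
Suppose that $\sum_{D\ge1}\rho(D)\ne0$, or that the letters are
independent. For every $\eps>0$, we have $\TV(t)\to1$ whenever
\[
  t\le\Big(\frac32-\eps\Big)\frac{\log n}{h}.
\]
In particular, this holds for every two-state Markov chain with positive
transition probabilities.
\end{theorem}

The independent case is known \cite{Lal00,Sel} and is included for
completeness. Since $h\le\log2$, GSR is optimal to first order in the whole
two-parameter Markov family.

These bounds do not come from counting the possible outcomes. In fact they
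fail if the shuffler changes technique just once. The \emph{perfect
shuffle} is the riffle with word $0101\cdots$.

\begin{theorem}\label{thm:faro}
Perform one GSR shuffle, one perfect shuffle, and then $k$ GSR shuffles. If
$k\ge\frac54\log_2n+\log_2\log n$, the total variation distance to
uniformity tends to $0$.
\end{theorem}

The constant in Theorem~\ref{thm:main} arises as $\frac12+1$ in two
different ways. Cuts fluctuate by about $\sqrt n$ cards, so for
$\frac12\log_2n$ shuffles the pile containing a card can be predicted from
its original position. If the letters are correlated, the last predictable
shuffle spreads a known set of cards more evenly, or less evenly, than
chance would. This stays visible for $\log_2n$ further shuffles. On the
other hand, if neighboring letters agree at least half of the time, then at
least about $\sqrt n$ original neighbors are still adjacent after
$\frac12\log_2n$ shuffles. They too stay visible for $\log_2n$ more. No
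balanced source escapes both tests.

We do not prove upper bounds for dependent sources, so cutoff for an
individual such source is not established here. Biased dependent sources
with $\sum_{D\ge1}\rho(D)=0$ are not covered.

Section~\ref{sec:riffle} reviews earlier work and fixes notation.
Section~\ref{sec:labels} shows how to read an early word from the final
deck, and Section~\ref{sec:gaps} follows the gap between two nearby cards.
Theorems~\ref{thm:main} and~\ref{thm:bias} are proved in
Section~\ref{sec:main}, and Theorem~\ref{thm:faro} in
Section~\ref{sec:faro}.

\section{Riffle Shuffling}\label{sec:riffle}

The subject is surveyed in \cite{Dia03,DF}. For independent biased letters,
\cite{ADS} finds the cutoff in separation and $\ell_\infty$, and observes
that the unbiased cut is fastest. Sellke \cite{Sel}, confirming a
conjecture of Lalley \cite{Lal00}, proved a total variation cutoff at
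$\overline C\log n$, with
\begin{equation}\label{e:sellke}
  \overline C\ge\frac{3}{-2\log(\theta_0^2+\theta_1^2)}\ge\frac3{2h}.
\end{equation}
Sellke, Shi and Wang \cite{SSW} treat general cut distributions and find
that none is faster than GSR. In all of these papers the interleaving is
uniform given the cut, and \cite{SSW} names the removal of this assumption
as the main remaining challenge.

For dependent letters, Lalley \cite{Lal99} gives lower bounds of entropy
type, and Jiang \cite{Jia} gives lower bounds from surviving adjacencies.
Theorem~\ref{thm:faro} is in the spirit of the deterministic jumps of
Chatterjee and Diaconis \cite{CD}. By contrast, Fulman \cite{Ful} showed
that cutting the deck between riffles does not speed up mixing.

\subsection*{The Markov model}
The standard model of neat and clumpy shuffling \cite{Dia03,JM} is the
symmetric chain that changes letter with probability $p\in(0,1)$. Jonasson
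and Morris \cite{JM} proved that $O(\log^4n)$ shuffles suffice. A report of
Palomares \cite{Pal} works toward showing that $p=\frac12$ is not the best
level of neatness. Our results show that any gain is $o(\log n)$ shuffles.

Let $\beta=-\log_2(1-p)$, let $H(p)$ be the binary entropy in bits, and let
$p_*\approx0.826$ be the solution of $H(p)=\frac23$ in $(\frac12,1)$.

\begin{corollary}\label{cor:markov}
In the symmetric Markov model, $\TV(t)\to1$ for
$t\le(c(p)-\eps)\log_2n$, where
\[
 c(p)=\begin{cases}
   1/\beta, & 0<p\le1-2^{-1/2},\\
   1+1/(2\beta), & 1-2^{-1/2}\le p\le\frac12,\\
   3/2, & \frac12\le p\le p_*,\\
   1/H(p), & p_*\le p<1.
 \end{cases}
\]
\end{corollary}

The first and last lines are the elementary adjacency and entropy bounds.
To our knowledge the two middle lines are new, apart from $p=\frac12$. We
conjecture that there is a cutoff at $c(p)\log_2n$ throughout the two
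middle ranges.

\subsection*{Notation}
Write $e(s)=e^{2\pi is}$, and $\|s\|$ for the distance from $s$ to $\Z$.
Constants $c,C>0$ may depend on the source and on other fixed parameters,
but not on $n$. We write $X\lesssim Y$ for $X\le C(\log n)^CY$. Always
$t=O(\log n)$. Since $\TV(t)$ is nonincreasing, each lower bound need only
be proved at its threshold.

Let $R_w(x)$ be the position to which the riffle $w$ sends position $x$. If
the words are $w^1,\dots,w^t$, set
\[
  \sigma_l=R_{w^t}\circ\cdots\circ R_{w^{t-l+1}}\qquad(0\le l\le t).
\]
Then $\sigma_t=\sigma$, and $\sigma_l$ has the law of $l$ shuffles. We view
$\sigma_l$ as the \emph{list} $\sigma_l(1),\dots,\sigma_l(n)$. To get
$\sigma_{l+1}$, label this list by the fresh word $w^{t-l}$ and move the
entries labeled $0$ to the front, keeping their order. This is the usual
inverse shuffle.

\begin{lemma}\label{lem:word}
Let $w$ come from a source, and put $g_z=w_z-\theta_1$.
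\begin{enumerate}
\item[(a)] If changing $w_z$ changes $F(w)$ by at most $c_z$, then
$P(|F-\E F|\ge x)\le2\exp(-cx^2/\sum c_z^2)$ and $\Var F\le C\sum c_z^2$.
\item[(b)] We have $|\rho(D)|\le Ce^{-cD}$. For every real symmetric matrix
$A$, the variance of $\sum A_{zz'}g_zg_{z'}$ is at most $C\sum A_{zz'}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs (state, letter) that can occur form an irreducible aperiodic
finite Markov chain. Part (a) is McDiarmid's inequality for such chains
\cite{Pau}. Covariances and fourth cumulants $\kappa$ of the letters decay
exponentially in the diameter of the index set. If $\Sigma$ is the
covariance matrix, the variance in (b) is
\[
 2\,\mathrm{tr}(A\Sigma A\Sigma)
 +\sum A_{z_1z_2}A_{z_3z_4}\kappa(z_1,z_2,z_3,z_4).
\]
Both $\Sigma$ and the matrix $\kappa$, indexed by pairs, have bounded
absolute row and column sums. This gives (b).
\end{proof}

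\section{Labels}\label{sec:labels}

Let $b_i(y)$ be the label that the entry $y$ receives from $w^i$, and put
$\bb(y)=b_1(y)\cdots b_t(y)$. The list $\sigma$ is sorted lexicographically
by $\bb(y)$, with ties in increasing order of $y$. For a string $u$, let
$\theta_u=\prod_i\theta_{u_i}$, and let $C_u$ be the set of $y$ such that
$\bb(y)$ begins with $u$. Each $C_u$ is a block of consecutive entries of
$\sigma$.

Although the strings $\bb(y)$ are dependent, they satisfy the variance
bound that independence would give.

\begin{lemma}\label{lem:label}
Each $\bb(y)$ has independent letters with law $(\theta_0,\theta_1)$. If
$|f|\le1$ and $\varphi$ is a function on $\{0,1\}^t$, then
\[
 \E\Big|\sum_yf(y)\Big(\varphi(\bb(y))-\sum_u\theta_u\varphi(u)\Big)\Big|^2
 \le Cn\sum_u\theta_u|\varphi(u)|^2 .
\]
\end{lemma}

\begin{proof}
Reveal the words in the order $w^t,\dots,w^1$. The place at which $y$ reads
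$w^i$ is known before $w^i$ is revealed, so stationarity gives the first
claim. Under the product measure there is an orthogonal expansion
\[
 \varphi(u)=\mathrm{const}+\sum_i(u_i-\theta_1)\,\varphi_i(u_{i+1},\dots,u_t).
\]
The sums $\sum_yf(y)(b_i(y)-\theta_1)\varphi_i(b_{i+1}(y),\dots,b_t(y))$
are martingale differences. Since $\rho$ is summable, the conditional
second moment of the $i$th is at most
$C\sum_y|\varphi_i(b_{i+1}(y),\dots,b_t(y))|^2$. Take expectations and sum
over $i$.
\end{proof}

In particular,
\begin{equation}\label{e:size}
  \E(|C_u|-n\theta_u)^2\le Cn\theta_u .
\end{equation}

\begin{corollary}\label{cor:partial}
Suppose that the source is balanced, $t\ge\frac12\log_2n$, $|f|\le1$ and
$\sum_yf(y)=0$. Then
$\E\max_x|\sum_{x'\le x}f(\sigma(x'))|\le Ct\sqrt n$.
\end{corollary}

\begin{proof}
An initial segment of the list consists of at most one block $C_u$ for each
length $|u|$, together with part of one block with $|u|=t$. For each length,
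bound the largest block sum by the square root of the sum of the squares.
By Lemma~\ref{lem:label} this has mean at most $C\sqrt n$. In the same way,
\eqref{e:size} gives $\E\max_{|u|=t}|C_u|\le n2^{-t}+C\sqrt n$.
\end{proof}

The next proposition says that the letters of an early word can be replaced
by known weights on the cards. It is not enough to predict most of the
letters correctly, because the total error must be $o(\sqrt n)$.

\begin{proposition}\label{prop:read}
Fix $\eps\in(0,\frac12)$ and let $j=\lfloor(\frac12-\eps)\log n/h\rfloor$.
Suppose that $t\ge j$ and $(\theta_0^2+\theta_1^2)^t\le1/n$. There are
deterministic $c_1,\dots,c_n\in[-1,1]$ with $\frac1n\sum c_x\to0$ and
$\frac1n\sum c_x^2\to\theta_0\theta_1$ such that, for any deterministic
$f=f_n$ with $|f|\le1$ and $\sum_yf(y)=0$,
\[
 \frac1{\sqrt n}\Big(\sum_xc_xf(\sigma(x))
   -\sum_z(w^j_z-\theta_1)f(\sigma_{t-j}(z))\Big)\longrightarrow0
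\]
in probability.
\end{proposition}

\begin{proof}
As in \cite{Lal00,Sel}, the strings $u$ of a given length divide $[0,1)$,
in lexicographic order, into intervals $I_u=[a_u,a_u+\theta_u)$. Let
$\gamma$ equal $u_j-\theta_1$ on $I_u$ for $|u|=j$, and let it vanish
outside $[0,1)$. Put $\xi(y)=a_{\bb(y)}$. The second sum in the proposition
is $\sum_yf(y)\gamma(\xi(y))$.

Let $K=n^{1/2-\eps/2}$. Let $\phi$ be the convolution of $\gamma$ with a
smooth probability density supported in $[-1/K,1/K]$, chosen so that
$|\phi'|\le CK$ and $|\phi''|\le CK^2$. Set $c_x=\phi(x/n)$.

Let $B$ be the set of points of $[0,1)$ within $2/K$ of an endpoint of some
$I_u$ with $|u|=j$. Its measure is at most
$\sum_{|u|=j}\min(\theta_u,4/K)$. This tends to $0$, since a typical string
has $\theta_u=n^{-1/2+\eps+o(1)}$. Outside $B$ we have $\phi=\gamma$ on
$[0,1)$, and the two limits for the $c_x$ follow.

For $|u|=t$ we have $\theta_u\le n^{-1/2}$, so $\phi(a_u)\ne\gamma(a_u)$
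implies $I_u\subseteq B$. By Lemma~\ref{lem:label}, replacing $\gamma$ by
$\phi$ in $\sum_yf(y)\gamma(\xi(y))$ makes an error $o(\sqrt n)$ in $L^2$.
Define
\[
  \Phi_u(a)=\sum_{y\in C_u}f(y)\,\phi(\xi(y)+a).
\]
It remains to compare $\sum_xc_xf(\sigma(x))$ with $\Phi_\varnothing(0)$.
We do this by chaining along the tree of strings.

Let $n(a_u+\delta_u)$ be the number of entries whose strings precede all
strings beginning with $u$. Then
\[
 \delta_\varnothing=0,\qquad\delta_{u0}=\delta_u,\qquad
 \delta_{u1}=\delta_u+\Delta_u,\qquad \Delta_u=|C_{u0}|/n-\theta_{u0}.
\]
By \eqref{e:size}, $\E\Delta_u^2\le C\theta_u/n$. Hence
\[
 \E\max_u|\delta_u|\le\sum_{l<t}\E\Big(\sum_{|u|=l}\Delta_u^2\Big)^{1/2}
 \le Ct/\sqrt n=o(1/K).
\]
We may therefore work on the event that all $|\delta_u|\le1/K$.

If $|u|=t$ and $\sigma(x)\in C_u$, then $|x/n-a_u-\delta_u|\le|C_u|/n$. So
\[
 \E\Big|\sum_xc_xf(\sigma(x))-\sum_{|u|=t}\Phi_u(\delta_u)\Big|
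 \le\frac{CK}n\sum_{|u|=t}\E|C_u|^2\le CK,
\]
by \eqref{e:size} and the hypothesis on $t$. Since
$\Phi_u=\Phi_{u0}+\Phi_{u1}$, telescoping gives
\begin{equation}\label{e:tele}
 \sum_{|u|=t}\Phi_u(\delta_u)-\Phi_\varnothing(0)
 =\sum_{|u|<t}\big(\Phi_{u1}(\delta_u+\Delta_u)-\Phi_{u1}(\delta_u)\big).
\end{equation}
On our event the term indexed by $u$ has modulus at most $|\Delta_u|Y_u$,
where
\[
 Y_u=|\Phi_{u1}'(0)|+\int_{-1/K}^{1/K}|\Phi_{u1}''(a)|\,da .
\]
Lemma~\ref{lem:label} and $\sum f=0$ give $\E Y_u^2\le CK^2n\theta_u$. By
Cauchy--Schwarz, $\E\sum_u|\Delta_u|Y_u\le CK\sum_{|u|<t}\theta_u=CKt$.
This is $o(\sqrt n)$, as required.
\end{proof}

\section{Gaps}\label{sec:gaps}

In this section the source is balanced. Extend it to a stationary sequence
$(w_z)_{z\in\Z}$. Let $\tau_d$ be the position of the $d$th letter to the
right of $0$ that equals $w_0$, and put
\[
  Q(d,D)=P(\tau_d=D)\qquad(d,D\ge1),
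\]
with $Q(d,D)=0$ for $d\le0$. This is also the chance that two entries of a
list at distance $D$ receive the same label and end up at distance $d$.

Let $G_0,G_1,\dots$ be the Markov chain with kernel $Q$. Kac's formula
gives $\E\tau_d=2d$, so $2^{-r}G_r$ is a nonnegative martingale. Write
$S_D$ for its limit when $G_0=D$.

\subsection*{Smoothness}
For a function $\nu$ on the positive integers, define
\[
 \nabla\nu(d)=\nu(d+1)-\nu(d),\qquad
 N_m(\nu)=\sum_{d\ge1}d^m|\nabla^m\nu(d)|.
\]

\begin{proposition}\label{prop:smooth}
Fix $G_0$ and $m$. The law $\nu_r$ of $G_r$ satisfies
$N_m(\nu_r)\le C(r+1)^m$.
\end{proposition}

\begin{proof}
For a kernel $q$ vanishing when $d\le0$, let
\[
 Zq(d,D)=q(d,D+1)-\tfrac12q(d,D)-\tfrac12q(d-1,D).
\]
Write $\nu q(D)=\sum_{d\ge1}\nu(d)q(d,D)$. Summation by parts gives
$\nabla(\nu q)=\frac12(\nabla\nu)q+\nu(Zq)$. Therefore
\begin{equation}\label{e:commute}
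 \nabla^m(\nu Q)=\sum_{j=0}^m\binom mj2^{j-m}(\nabla^{m-j}\nu)(Z^jQ).
\end{equation}
We claim that for all fixed $j,A\ge0$,
\begin{equation}\label{e:llt}
 |Z^jQ(d,D)|\le CD^{-j-1/2}\Big(1+\frac{|d-D/2|}{\sqrt D}\Big)^{-A}.
\end{equation}

This follows from the usual spectral method for local limit theorems
\cite{HH}. Put $L_i(s)=e(s)M_i+M_{1-i}$. Then
\[
 \sum_dZ^jQ(d,D)e(sd)=e(s)\sum_{i=0}^1\mu M_i
 \Big(L_i(s)-\frac{1+e(s)}2I\Big)^jL_i(s)^{D-1}M_i\mathbf1 .
\]
If $L_i(s)$ has spectral radius $1$, Wielandt's theorem
\cite[Section 8.4]{HJ} says that it is diagonally similar to
$\zeta(M_0+M_1)$ for some $|\zeta|=1$. The nonzero diagonal entries of
$M_i$ and $M_{1-i}$ force $\zeta=e(s)$ and $\zeta=1$ respectively. So away
from $s\in\Z$ the transform, and each of its derivatives, is exponentially
small in $D$.

Near $s=0$, the matrix $L_i(s)$ has a simple dominant eigenvalue
\[
 \lambda(s)=e(s/2)\exp(-vs^2+O(s^3)).
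\]
Here $v>0$. Indeed, zero asymptotic variance would make $w_z-\frac12$ a
coboundary for the chain, which a loop with a constant letter rules out.
Since $\lambda(s)-\frac12(1+e(s))=O(s^2)$, the transform is an
exponentially small function plus two terms $a(s)\lambda(s)^D$, with $a$
analytic and $O(s^{2j})$. The $A$th derivative of
$a(s)\lambda(s)^De(-sD/2)$ is $O(D^{A/2-j}e^{-cDs^2})$. Now invert the
transform using a smooth partition of unity. Integrating by parts $A$
times, or not at all, gives \eqref{e:llt}.

From \eqref{e:llt} we get $\sum_DD^m|Z^jQ(d,D)|\le Cd^{m-j}$ and
$\E|\tau_d-2d|^m\le Cd^{m/2}$. The second bound and $\E\tau_d=2d$ give
$\E\tau_d^m\le(2d)^m+Cd^{m-1}$. Also
$\sum_dd^{m-1}|\nabla^m\nu(d)|\le2N_{m-1}(\nu)$. Inserting these estimates
in \eqref{e:commute} yields
\[
  N_m(\nu Q)\le N_m(\nu)+C\sum_{j<m}N_j(\nu).
\]
As $N_0(\nu_r)=1$, induction on $m$ completes the proof.
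\end{proof}

\subsection*{Empirical gaps}
Fix from now on
\[
  k=\lceil\tfrac12\log_2n\rceil,\qquad\Lambda=n2^{-k}\in(\sqrt n/2,\sqrt n].
\]
The chain $G_r$ predicts the gaps between nearby cards with square-root
accuracy, even after those gaps have wrapped around the deck many times.

\begin{proposition}\label{prop:gap}
Fix $G_0=D$. If $k\le l\le t$ and $\omega$ is an integer with
$1\le|\omega|\le n^{1/4}$, then
\[
 \E\bigg|\sum_{z=1}^{n-D}e\Big(\omega\frac{\sigma_l(z+D)-\sigma_l(z)}n\Big)
   -n\,\E\,e\Big(\frac{\omega G_{l-k}}\Lambda\Big)\bigg|
 \lesssim\omega^2\sqrt n .
\]
\end{proposition}

\begin{proof}
Let $f_j(z)=e(\omega\sigma_j(z)/n)$ for $1\le z\le n$, and $f_j(z)=0$
otherwise. For a probability distribution $\nu$, put
\[
  T(\nu,j)=\sum_{z<z'}\nu(z'-z)\overline{f_j(z)}f_j(z').
\]
The sum in the proposition is $T(\nu_0,l)$. We first show that, for
$k\le j<l$,
\begin{equation}\label{e:step}
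  \E|T(\nu,j+1)-T(\nu Q,j)|\lesssim N_1(\nu)\sqrt n .
\end{equation}
Controlling the fluctuation one step at a time is in the spirit of Wilson
\cite{Wil}.

Condition on $\sigma_j$. Changing one letter of the next word moves one
entry of the list $\sigma_{j+1}$. Deleting an entry from a list changes $T$
by at most
\[
 2\sum_d\nu(d)+\sum_dd\,|\nabla\nu(d)|\le3N_1(\nu),
\]
since at most $d$ pairs have their distance changed from $d+1$ to $d$. By
Lemma~\ref{lem:word}(a), the conditional standard deviation of $T(\nu,j+1)$
is at most $CN_1(\nu)\sqrt n$.

Pairs with equal labels contribute exactly $T(\nu Q,j)$ to the conditional
mean. The other pairs have $z\le N<z'$, where $N$ is the number of zeros.
Let $F$ be the largest modulus of a partial sum of $f_{j+1}$. For
$z=N+1-a$, summation by parts gives
\[
 \Big|\sum_{d\ge a}\nu(d)f_{j+1}(z+d)\Big|\le2F\sum_{d\ge a}|\nabla\nu(d)|.
\]
Summing over $a\ge1$, these pairs contribute at most $2FN_1(\nu)$.
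Corollary~\ref{cor:partial} gives $\E F\lesssim\sqrt n$, which proves
\eqref{e:step}.

Set $\nu=\nu_{l-k}$. Iterating \eqref{e:step} and using
Proposition~\ref{prop:smooth}, we may replace $T(\nu_0,l)$ by $T(\nu,k)$.

We next show that $f=f_k$ is close to a pure wave. By
Lemma~\ref{lem:word}(a), with probability $1-O(n^{-2})$ each of the $k$
words in $\sigma_k$ has $m/2+O(\sqrt{m\log n})$ zeros in every interval of
length $m$, for every $m$. Since $|T|\le n$, we may assume this.

Given such a word, follow it by its complement and extend with period $2n$.
Let $\widetilde R(x)$ be the position of the $x$th zero of this sequence.
Then $\widetilde R(x+n)=\widetilde R(x)+2n$, and $\widetilde R$ reduces to
$R_w$ modulo $n$. Each period has exactly $n$ zeros, so for all $x$ and all
$d\ge1$,
\[
 |\widetilde R(x+d)-\widetilde R(x)-2d|\le C\sqrt d\log n .
\]
Start with a gap $d$, and let $2^ix_i$ be its size after $i$ of these maps.
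Then $|x_{i+1}-x_i|\le C2^{-i/2}\sqrt{x_i}\log n$. This gives first
$\sqrt{x_i}\le\sqrt d+C\log n$, and then $|x_k-d|\lesssim\sqrt d$. With
$s_0=\omega/\Lambda$, it follows that
\[
 \sum_{z\in\Z}|f(z+d)-e(ds_0)f(z)|^2
 \lesssim\frac{n\omega^2d}{\Lambda^2}+d\lesssim\omega^2d .
\]
Let $\hat f(s)=\sum_zf(z)e(-sz)$. By Parseval's identity,
\begin{equation}\label{e:shell}
 \int_{1/(4d)\le\|s-s_0\|\le1/(2d)}|\hat f(s)|^2\,ds\lesssim\omega^2d .
\end{equation}

Put $\hat\nu(s)=\sum_d\nu(d)e(sd)$. Then
$T(\nu,k)=\int_0^1\hat\nu|\hat f|^2$ and $\int_0^1|\hat f|^2=n$. We have
$|\hat\nu|\le1$, and summation by parts gives
$|\hat\nu'(s)|\le CN_1(\nu)/\|s\|$. As $\|s_0\|\ge1/\Lambda$, these bounds
imply
\[
  |\hat\nu(s)-\hat\nu(s_0)|\lesssim\Lambda\|s-s_0\|\qquad\text{for all }s.
\]
Apply \eqref{e:shell} for each power of two $d\le n$, and use the total
mass $n$ on $\|s-s_0\|\le1/n$. This gives
$|T(\nu,k)-n\hat\nu(s_0)|\lesssim\omega^2\Lambda$, as required.
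\end{proof}

\subsection*{Correlations cannot cancel}
A source can have $\sum_{D\ge1}\rho(D)=0$, so that its long sums have the
same asymptotic variance as those of independent letters. The next lemma
finds a scale at which such correlations still show.

\begin{lemma}\label{lem:nonzero}
If $\rho(1)\ne0$, the continuous function
\[
  \Gamma(\xi)=2\sum_{D\ge1}\rho(D)\,\E\cos(2\pi\xi S_D)
\]
is not identically zero.
\end{lemma}

\begin{proof}
Otherwise the finite signed measure $\sum_D\rho(D)\,\mathrm{Law}(S_D)$ on
$[0,\infty)$ vanishes, and so does its Laplace transform. Run the chains
for all starting points together, by $G^D_{r+1}=\tau^{(r)}_{G^D_r}$, with
one independent stationary sequence for each $r$. Then
$S_1\le S_2\le\cdots$, and so
\begin{equation}\label{e:laplace}
 |\rho(1)|\,\E e^{-\xi S_1}\le C\,\E e^{-\xi S_2}\qquad(\xi>0).
\end{equation}

Condition on the chain $G^1$ and, for every $r$, on the $r$th sequence and
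its hidden states up to position $G^1_{r+1}$. Let $Y_r=G^2_r-G^1_r$. By the
strong Markov property, $Y_{r+1}$ is the waiting time for $Y_r$ occurrences
of a given letter, starting from a given state and using fresh randomness.
Uniformly in the conditioning and in the past of $Y$, three things hold:
\begin{itemize}
\item $Y_{r+1}\ge Y_r\ge1$;
\item $Y_{r+1}>Y_r$ with probability at least $c$, since neither matrix has
a zero row;
\item $Y_{r+1}\ge2Y_r-Y_r^{2/3}$ with probability at least $1-CY_r^{-1/3}$,
by Chebyshev's inequality.
\end{itemize}

Fix $\eta>0$. By the third property there is $y\ge2$ such that, from any
level at least $y$, with probability at least $1-\eta$ the process is at
least $2^{i-1}y$ after $i$ more steps, for every $i$. By the first two
there is $r_0$ such that $Y_{r_0}\ge y$ with probability at least $1-\eta$.
Thus $S_2-S_1\ge2^{-r_0}$ with conditional probability at least $1-2\eta$.
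Since $S_1$ is determined by the conditioning,
\[
 \E e^{-\xi S_2}\le\big(2\eta+e^{-\xi2^{-r_0}}\big)\,\E e^{-\xi S_1}.
\]
For small $\eta$ and large $\xi$ this contradicts \eqref{e:laplace}.
\end{proof}

\section{Main Result}\label{sec:main}

We give two tests that distinguish the shuffled deck from a uniform one.

\subsection*{Surviving neighbors}
The first test is a smoothed relative of the counts of rising sequences and
ascents in \cite{BD,Lal00}.

\begin{proposition}\label{prop:clump}
For a balanced source and $0<\eps<1/(2\beta)$, we have $\TV(t)\to1$ at
$t=\lfloor(1+\frac1{2\beta}-\eps)\log_2n\rfloor$.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,\frac18)$ with $\beta(\eps-\eta)\ge4\eta$, and an integer
$m\ge1/\eta$. Put $\delta=n^{-\eta}$ and $W=\lceil\delta\Lambda\rceil$. Fix
a smooth function $\chi$ with values in $[0,1]$, supported in $[-1,1]$ and
equal to $1$ on $[-\frac12,\frac12]$. Define
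\[
 \psi_0(v)=\sum_{i=0}^m(-1)^i\binom mi\chi\Big(\frac{\Lambda v}W+i\Big),
 \qquad\psi(v)=\sum_{a\in\Z}\psi_0(v-a).
\]
The test statistic is
\[
  T=\sum_{x=1}^{n-1}\psi\Big(\frac{\sigma(x+1)-\sigma(x)}n\Big).
\]

Suppose first that $\sigma$ is uniform. Since $nW/\Lambda$ is an integer,
$\sum_{y\bmod n}\psi(y/n)=0$, so $\E T=-\psi(0)=O(1)$. A transposition
changes $T$ by $O(1)$, so revealing the values of $\sigma$ one at a time
shows that $\Var\,T=O(n)$.

Now let $\sigma$ be the shuffled deck. The Fourier coefficients of $\psi$
satisfy $\hat\psi(0)=0$ and
$|\hat\psi(\omega)|\le C\delta(1+\delta|\omega|)^{-A}$ for every fixed $A$.
Frequencies above $n^{1/4}$ are therefore negligible, and
$\sum\omega^2|\hat\psi(\omega)|\le C\delta^{-2}$. With $r=t-k$ and $G_0=1$,
Proposition~\ref{prop:gap} gives
\begin{equation}\label{e:T}
  \E\big|T-n\,\E\psi(G_r/\Lambda)\big|\lesssim n^{1/2+2\eta}.
\end{equation}

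Write $\E\psi(G_r/\Lambda)=\sum_a\E\psi_0(G_r/\Lambda-a)$. The terms with
$a<0$ vanish. For $a\ge1$, the term equals
\[
 \sum_d\chi\Big(\frac{d-a\Lambda}W\Big)\sum_{i=0}^m(-1)^i\binom mi\nu_r(d-iW).
\]
The inner sum is an $m$th difference with step $W$. Up to sign it is a sum
of $W^m$ translates of $\nabla^m\nu_r$. So the term has modulus at most
\[
  W^m\sum_{|d-a\Lambda|\le(m+1)W}|\nabla^m\nu_r(d)|.
\]
For large $n$ these ranges of $d$ are disjoint and lie above $\Lambda/2$.
By Proposition~\ref{prop:smooth}, all the terms with $a\ge1$ together are
at most $(2W/\Lambda)^mN_m(\nu_r)\lesssim1/n$ in modulus.

For $a=0$, only $i=0$ contributes to $\psi_0$, because $G_r>0$. This term
is at least $P(G_r\le W/2)$. Let $r'=\lfloor\log_2(W/4)\rfloor$, which lies
between $0$ and $r$. The chain stays at $1$ for $r-r'$ steps with
probability $2^{-\beta(r-r')}$. Given this, $G_r$ has mean at most $W/4$.
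By Markov's inequality,
\[
 P(G_r\le W/2)\ge\tfrac12\,2^{-\beta(r-r')}
 \ge c\,n^{-1/2+\beta(\eps-\eta)}\ge c\,n^{-1/2+4\eta}.
\]
By \eqref{e:T}, $T\ge n^{1/2+3\eta}$ with probability tending to $1$. Under
the uniform law this event has probability tending to $0$.
\end{proof}

\subsection*{Uneven spreading}
The second test measures how evenly the cards with a given label are spread
through the final deck. Take $j$ and $c_x$ from
Proposition~\ref{prop:read}. Let $t=j+l$ satisfy the hypothesis of that
proposition, with $l$ to be chosen. Let $\Omega$ be a nonempty set of
positive integers that stays bounded as $n\to\infty$. By passing to
subsequences we may take $\Omega$ fixed. Define
\[
 V=\frac1{n|\Omega|}\sum_{\omega\in\Omega}
   \Big|\sum_xc_x\,e(\omega\sigma(x)/n)\Big|^2 .
\]

Suppose that $\sigma$ is uniform. The combinatorial central limit theorem
\cite{Hoe} says that $\sum_xc_xf(\sigma(x))$ is asymptotically normal when
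both arrays are bounded and have empirical variances bounded away from
zero. Apply it to real linear combinations of sines and cosines. It follows
that $V$ converges in law to $\rho(0)=\theta_0\theta_1$ times the average
of $|\Omega|$ independent standard exponential variables.

For the shuffled deck, Proposition~\ref{prop:read} shows that $V-V'\to0$ in
probability, where $g_z=w^j_z-\theta_1$ and
\[
 V'=\sum_{z,z'}A_{zz'}g_zg_{z'},\qquad
 A_{zz'}=\frac1{n|\Omega|}\sum_{\omega\in\Omega}
 \cos\Big(2\pi\omega\frac{\sigma_l(z')-\sigma_l(z)}n\Big).
\]
(We use here that $V'$ is nonnegative with bounded mean.) The word $w^j$ is
independent of $\sigma_l$. Orthogonality gives
$\sum A_{zz'}^2=1/(2|\Omega|)$, so $\Var(V'\mid\sigma_l)\le C/|\Omega|$ by
Lemma~\ref{lem:word}(b). Moreover,
\[
 \E(V'\mid\sigma_l)=\rho(0)+2\sum_{D\ge1}\rho(D)X_D,\qquad
 X_D=\sum_{z\le n-D}A_{z,z+D}\in[-1,1].
\]
Chebyshev's inequality now gives the following criterion. If $\kappa>0$ and
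\begin{equation}\label{e:criterion}
  P\Big(\Big|2\sum_{D\ge1}\rho(D)X_D\Big|\ge\kappa\Big)\to1,
\end{equation}
then $\liminf\TV(t)\ge1-C/(\kappa^2|\Omega|)$, with $C$ depending only on
the source.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\beta\le1$, Proposition~\ref{prop:clump} is all that is needed. Suppose
that $\beta>1$. Then $\rho(1)=\frac12(2^{-\beta}-\frac12)\ne0$. By
Lemma~\ref{lem:nonzero} there are $\kappa>0$ and a compact interval
$J\subset(0,\infty)$ of positive length on which $|\Gamma|\ge2\kappa$. In
particular, $\Gamma$ has constant sign on $J$.

Fix a large integer $B$ and take
\[
 l=\lfloor\log_2n\rfloor-B,\qquad\xi_\omega=\omega2^l/n,\qquad
 \Omega=\{\omega:\xi_\omega\in J\}.
\]
Then $\Omega$ stays bounded and $|\Omega|\ge2^B|J|-1$. Also
$2^{-t}\le1/n$ for large $n$, as Proposition~\ref{prop:read} requires.

We have $\omega G_{l-k}/\Lambda=\xi_\omega2^{-(l-k)}G_{l-k}$, and
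$l-k\to\infty$. So Proposition~\ref{prop:gap} gives, for each fixed $D$,
\[
 X_D-\frac1{|\Omega|}\sum_{\omega\in\Omega}\E\cos(2\pi\xi_\omega S_D)
 \longrightarrow0
\]
in probability. Since $\rho$ is summable, $2\sum\rho(D)X_D$ differs from
the average of the $\Gamma(\xi_\omega)$ by a quantity tending to $0$ in
probability. Thus \eqref{e:criterion} holds, and
$\liminf\TV(t)\ge1-C2^{-B}$.

Here $t=(\frac32-\eps)\log_2n-B+O(1)$. By monotonicity, the same bound
holds at $\lfloor(\frac32-2\eps)\log_2n\rfloor$ for every $B$. Let
$B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Independent letters are covered by \eqref{e:sellke}. Suppose that
$\sum_{D\ge1}\rho(D)\ne0$. Take $\eps$ small,
$l=\lfloor(1-\eps)\log n/h\rfloor$ and $t=j+l$.

First suppose that $(\theta_0^2+\theta_1^2)^t>1/n$ along a subsequence.
Then the source is not balanced, and its larger probability $\theta_i$
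strictly exceeds $\theta_0^2+\theta_1^2$. Hence $n\theta_i^t\ge n^c$. By
\eqref{e:size}, the block $C_{ii\cdots i}$ has at least $n^c/2$ entries
with probability tending to $1$. It is an increasing initial or final
segment of $\sigma$, so $\TV(t)\to1$.

Otherwise Proposition~\ref{prop:read} applies. Take $\Omega=\{1,\dots,B\}$.
The list $\sigma_l$ consists of increasing blocks indexed by the strings
$u$ of length $l$. Call a block typical if $\theta_u\ge n^{-1+\eps/2}$.
There are at most $n^{1-\eps/2}$ typical blocks. By Lemma~\ref{lem:label}
and the law of large numbers, the other blocks contain $o(n)$ entries on
average. Within a block, at most $n^{\eps/4}$ increments exceed
$n^{1-\eps/4}$. Hence, with probability tending to $1$,
\[
  0<\sigma_l(z+1)-\sigma_l(z)\le n^{1-\eps/4}
\]
for all but $o(n)$ values of $z$.

It follows that $X_D\to1$ in probability for each $D$. So
\eqref{e:criterion} holds with $\kappa=|\sum_{D\ge1}\rho(D)|$. Letting
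$B\to\infty$ proves the bound.

Finally, a two-state chain with second eigenvalue $q$ has
$\rho(D)=\rho(0)q^D$. Either $q=0$ and the letters are independent, or
$\sum_{D\ge1}\rho(D)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:markov}]
Theorem~\ref{thm:main} gives the two middle lines. For the first line,
count the $y$ for which $y$ and $y+1$ have received the same labels so far.
These pairs remain adjacent in the list. Each step multiplies the count by
$2^{-\beta}$ in conditional mean, and by Lemma~\ref{lem:word}(a) the
conditional variance is at most $C$ times the count. So the count tends to
infinity in probability when $n2^{-\beta t}\to\infty$. A uniform list has
fewer than one such adjacent pair on average.

For the last line, the $t$ words lie with probability tending to $1$ in a
set of size $2^{(H(p)+o(1))nt}$. This is $o(n!)$ in the stated range.
\end{proof}

\section{One Perfect Shuffle}\label{sec:faro}

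We prove Theorem~\ref{thm:faro} by a second moment bound in terms of the
overlap of two independent copies, as in \cite{MP,Sel}. Put $a=2^k$ and
$s=n/a$, where $k$ is now the number in the theorem. By monotonicity we may
assume that $s\asymp n^{-1/4}/\log n$.

\subsection*{An exponential tilt}
By \cite{BD}, after $k$ GSR shuffles a permutation with $d$ descents has
density
\[
  f(d)=\prod_{i=0}^{n-1}\Big(1+\frac{i-d}a\Big)
\]
with respect to the uniform law. For any fixed $C$ and $|d-n/2|\le Csn$,
\[
 \log\frac{f(d+1)}{f(d)}=\log\frac{a-d-1}{a+n-1-d}=-s+O(s^3).
\]
Since $ns^4\to0$, the density $f$ is proportional to $(1+o(1))e^{-sd}$ on
this window. Let $f^*$ be the probability density that is exactly
proportional to $e^{-sd}$.

Both $f$ and $f^*$ are decreasing, so both are at most $2$ at the median
$d_0=\lceil(n-1)/2\rceil$. Both are therefore at most $2e^{2s|d-d_0|}$
everywhere. Under the uniform law,
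$P(|d-d_0|\ge x)\le Ce^{-cx^2/n}$. So if the constant defining the window
is large, both measures give its complement mass $o(1)$. We may thus
replace $f$ by $f^*$ at a cost of $o(1)$ in total variation.

\subsection*{Two copies}
Let $\pi$ be the deck after the first two shuffles. Generate a uniform
final order by giving the cards independent uniform values $v_1,\dots,v_n$
in $[0,1]$. Let $X_\pi$ be the number of descents of these values when read
in the order of $\pi$, minus $(n-1)/2$. If $\pi'$ is an independent copy of
$\pi$, the chi-square distance of the modified law from uniform satisfies
\begin{equation}\label{e:chi}
 1+\chi^2=\E_{\pi,\pi'}\,
 \frac{\E_ve^{-s(X_\pi+X_{\pi'})}}{\E_ve^{-sX_\pi}\,\E_ve^{-sX_{\pi'}}}.
\end{equation}

Each of $X_\pi$, $X_{\pi'}$ and $X_\pi+X_{\pi'}$ is a sum of at most $2n$
bounded variables with a dependency graph of bounded degree. The $r$th
cumulant of such a sum has modulus at most $C^rr!\,n$
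\cite[Chapter 9]{FMN}. The odd cumulants vanish, by the symmetry
$v\mapsto1-v$. So the logarithm of the ratio in \eqref{e:chi} is
\[
  s^2\,\Cov(X_\pi,X_{\pi'})+O(ns^4).
\]
Write $\mathbf1\{v>v'\}-\frac12=v-v'+\zeta(v,v')$. The function $\zeta$ has
conditional mean zero given either argument. The linear terms telescope
along each deck, and $\zeta$-terms on distinct pairs of cards are
orthogonal. Hence $|\Cov(X_\pi,X_{\pi'})|\le C(1+N)$, where $N$ counts the
pairs of cards that are adjacent in both $\pi$ and $\pi'$. It remains to
show that $\E e^{Cs^2N}\to1$.

\subsection*{Common neighbors}
Fix $\pi'$. Let $w$ be the first word used for $\pi$, and put
$m=\lceil n/2\rceil$. Two cards are adjacent in $\pi$ only if, before the
perfect shuffle, one was in a position $z\le m$ and the other in a position
beyond $m$ equal to $m+z-1$ or $m+z$.

Suppose that $w$ has $A$ zeros. The cards in positions beyond $m$ are
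determined by $A$ and $w_{m+1},\dots,w_n$. The card in position $z\le m$ is
either $Y_z$ or $A+z-Y_z$, where $Y_z$ counts the zeros among
$w_1,\dots,w_z$. So position $z$ contributes to $N$ only if $Y_z$ lies in a
set $B_z^A$ of at most eight integers, determined by $A$, $\pi'$ and
$w_{m+1},\dots,w_n$. Define these sets for every $0\le A\le n$. Then
\[
  N\le2\max_AN_A,\qquad N_A=\#\{z\le m:Y_z\in B_z^A\}.
\]

For fixed $A$, the walk $Y_z$ is independent of the sets. From any time and
position, its expected number of further visits to them is at most
$C\sum_{i\le n}i^{-1/2}\le C'\sqrt n$. Each further $\lceil2C'\sqrt n\rceil$
visits therefore have conditional probability at most $\frac12$, as in
Khasminskii's lemma. A union bound over $A$ gives
\[
  P(N\ge x)\le2(n+1)e^{-cx/\sqrt n}.
\]
Since $s^2\sqrt n\log n\to0$, we conclude that $\E e^{Cs^2N}\to1$. Thus
$\chi^2\to0$, and Theorem~\ref{thm:faro} follows. \qed

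\end{document}
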